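\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}^{d-1}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\cU{\mathcal{U}}
\def\bE{\mathbf{E}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Int{\operatorname{int}}
\def\je{\langle\eta\rangle}
\newcommand{\norm}[1]{\|#1\|}

\title[A Weyl law for decaying modes]{A Weyl law for the purely imaginary scattering poles of a class of non-symmetric obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the number $N(\sigma)$ of purely imaginary scattering poles of modulus at most $\sigma$ of an obstacle in odd dimension $d\geq3$. Lax and Phillips proved in 1969 that $N(\sigma)$ has order $\sigma^{d-1}$ for star-shaped obstacles, which left open whether $N(\sigma)/\sigma^{d-1}$ converges. We prove convergence for every smooth convex obstacle whose centres of curvature lie in a ball interior to it. This class is $C^2$-open and involves no symmetry. The limit is the same for the Dirichlet and Neumann conditions. The proof continues superpositions of real exponentials to a complex sphere and uses the two-constants theorem to reduce an indefinite eigenvalue problem to the comparison of two weighted norms on polynomials. The case of a general star-shaped obstacle is not settled here.
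\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Settings}
Let $d\geq3$ be odd. By an \emph{obstacle} we mean a compact convex set $K\subset\R^d$ with $C^\infty$ boundary $\Gamma$ and with the origin in its interior. Its outward unit normal is $\nu$.

For $\tau>0$, the decaying fundamental solution of $-\Delta+\tau^2$ is
\begin{equation}\label{green}
G_\tau(x)=|x|^{2-d}e^{-\tau|x|}\pi_d(\tau|x|),
\end{equation}
where $\pi_d$ is a real polynomial of degree $(d-3)/2$. The same formula defines a second fundamental solution $G_{-\tau}$, and (see \cite[Section 3.1]{DZ})
\begin{equation}\label{stone}
G_\tau-G_{-\tau}=\epsilon\gamma\,T_\tau,\qquad T_\tau(x):=\int_{\Sp}e^{\tau x\cdot\omega}\,d\omega,
\end{equation}
with $\epsilon:=(-1)^{(d-1)/2}$ and $\gamma:=\frac12(2\pi)^{1-d}\tau^{d-2}$.

A \emph{decaying mode} of rate $\tau>0$ is a function $w$, of class $H^1$ on bounded subsets of $\R^d\setminus K$, such that
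\begin{equation}\label{mode}
\left\{\begin{array}{ll}
(-\Delta+\tau^2)w=0&\text{in }\R^d\setminus K,\\
w=0&\text{on }\Gamma,\\
w=G_{-\tau}*F&\text{near infinity},
\end{array}\right.
\end{equation}
for some compactly supported distribution $F$. Then $e^{-\tau t}w(x)$ is an outgoing solution of the wave equation. Nonzero modes exist exactly when $-i\tau$ is a scattering pole. We count the poles according to the dimension of their spaces of modes:
$$
N_K(\sigma):=\sum_{0<\tau\leq\sigma}\dim\{w:\ w\text{ solves }\eqref{mode}\}.
$$
Replacing the boundary condition by $\partial_\nu w=0$ defines $N_K^{\rm Neu}(\sigma)$. Our aim is to find the asymptotics of these two functions.

\subsection{A short account of earlier work}
Lax and Phillips \cite{LP1,LP2} proved that a star-shaped body which contains a ball of radius $R_{\rm in}$ and lies in a ball of radius $R_{\rm out}$ satisfies
\begin{equation}\label{LP}
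\frac{(R_{\rm in}/\gamma_0)^{d-1}}{(d-1)!}\leq\liminf_{\sigma\to\infty}\frac{N_K(\sigma)}{\sigma^{d-1}}\leq\limsup_{\sigma\to\infty}\frac{N_K(\sigma)}{\sigma^{d-1}}\leq\frac{(R_{\rm out}/\gamma_0)^{d-1}}{(d-1)!},
\end{equation}
where $\gamma_0=0.6627\ldots$ They also treated the Neumann condition. Their method was extended to Robin conditions by Beale \cite{Be} and to potentials of fixed sign by Vasy \cite{Va}. The even-dimensional picture is very different, see \cite{Be,CH}. The number of all poles of modulus at most $\sigma$ is $O(\sigma^d)$ by Melrose \cite{Me}, and its asymptotics are known for the ball, see \cite{St}.

The bounds \eqref{LP} come from comparison with balls, where variables separate, and they coincide only when $K$ is a ball. We know of no other obstacle for which the limit has been shown to exist in the literature.

\subsection{The counting problem}
Put $\cE(v,w):=\int(\nabla v\cdot\nabla\bar w+\tau^2v\bar w)\,dx$ and $\cE(v):=\cE(v,v)$. We equip
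$$
\cH_K:=\{v\in H^1(\R^d):\ (-\Delta+\tau^2)v=0\text{ in }\R^d\setminus\Gamma\}
$$
with the inner product $\cE$ and its norm $\norm{\cdot}$. An $H^1$ solution $u$ of $(-\Delta+\tau^2)u=0$ in $\Int K$ has a unique extension $\tilde u\in\cH_K$, which is its $H^1$ extension of least energy. We write $\norm{u}_K:=\norm{\tilde u}$. For $g\in L^2(\Sp)$ let
$$
Eg(x):=\int_{\Sp}e^{\tau x\cdot\omega}g(\omega)\,d\omega,\qquad\bE_Kg:=\widetilde{Eg}\in\cH_K,\qquad Jg(\omega):=g(-\omega).
$$
The operator
$$
A_K(\tau):=\epsilon\gamma\,\bE_KJ\bE_K^*
$$
is compact and self-adjoint on $\cH_K$. Let $n_\pm(K,\tau)$ be the number of eigenvalues of $\pm A_K(\tau)$ in $[1,+\infty)$.

\begin{proposition}\label{pr-count}
Every obstacle $K$ has the following properties.
\begin{enumerate}[i)]
\item $N_K(\sigma)=n_+(K,\sigma)$.
\item $n_\pm(sK,\tau)=n_\pm(K,s\tau)$ for $s>0$, and $n_\pm(K,\tau)\leq n_\pm(K',\tau)$ for every obstacle $K'\supset K$.
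\item If $s>1$, then $n_\mp(K,\tau)\leq n_\pm(K,s\tau)$ for all large $\tau$.
\end{enumerate}
\end{proposition}

Parts i) and ii) are a variational form of the method of \cite{LP1}. All three parts are proved in Appendix \ref{app-count}.

\subsection{Weyl laws}
When $\Gamma$ has positive curvature, let $\rho_1(y),\dots,\rho_{d-1}(y)$ be its principal radii of curvature at $y$. We assume:
\begin{enumerate}
\item[(H)] $\Gamma$ has positive curvature, and all the centres of curvature $y-\rho_j(y)\nu(y)$ lie in an open ball $B$ with $\overline B\subset\Int K$.
\end{enumerate}
Take the centre of $B$ as origin, and let $h$ be the support function of $K$ on $\Sp$. The centres of curvature are the points $\nabla h(\omega)-\lambda\omega$, where $\lambda$ is an eigenvalue of the spherical Hessian $\nabla^2h(\omega)$. So (H) reads
\begin{equation}\label{support}
\max_{\Sp}\big(|\nabla h|^2+\norm{\nabla^2h}_{\rm op}^2\big)<\min_{\Sp}h^2 .
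\end{equation}
Conversely, every smooth positive $h$ satisfying \eqref{support} is the support function of such an obstacle.

\begin{theorem}\label{thm-D}
If $K$ satisfies {\rm(H)}, there is $c(K)\in(0,+\infty)$ such that
$$
N_K(\sigma)=c(K)\,\sigma^{d-1}+o(\sigma^{d-1}),\qquad\sigma\to+\infty.
$$
\end{theorem}

The constant does not depend on which of the two boundary conditions is imposed.

\begin{theorem}\label{thm-N}
If $K$ satisfies {\rm(H)}, then, with the same $c(K)$,
$$
N_K^{\rm Neu}(\sigma)=c(K)\,\sigma^{d-1}+o(\sigma^{d-1}),\qquad\sigma\to+\infty.
$$
\end{theorem}

Thus the $j$-th decay rate is asymptotic to $(j/c(K))^{1/(d-1)}$. The constant $c(K)$ measures the size of $K$: it is invariant under rigid motions, monotone under inclusion and homogeneous of degree $d-1$.

Condition \eqref{support} holds for every obstacle that is $C^2$-close to a ball. It also holds for the outer parallel bodies, at large enough distance, of any obstacle of positive curvature. It fails for very flat or very elongated bodies, so we do not obtain the limit in \eqref{LP} for all convex bodies, nor for all star-shaped ones.

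The main difficulty is that $J$ is indefinite and, without central symmetry, need not commute with $\bE_K^*\bE_K$. We restrict solutions to the complexification of $\partial B$. There both $\norm{v}$ and $\norm{A_K(\tau)v}$ become weighted sup norms of one and the same polynomial, and a theorem of Berman and Boucksom \cite{BB} applies.

Several ingredients are classical. The complex distance of Section \ref{sec-dist} is that of Deschamps' complex source points \cite{De}. Lemma \ref{lem-packet} is an inversion formula of FBI type, see \cite{Sj}. Appendix \ref{app-bern} follows ideas familiar from \cite{DF}. Recovering the relative spectrum of two norms from volumes by truncation is an idea found in \cite{CM}. For the use of pluripotential theory in the related problem of widths of holomorphic functions, see \cite{BN}.

\subsection{Outline}
Both theorems are proved in Section \ref{sec-proof}. Appendix \ref{app-count} establishes Proposition \ref{pr-count} and two comparison lemmas. Appendix \ref{app-bern} derives a Bernstein inequality for normal derivatives from the two-constants theorem.

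\section{Proof of Theorems \ref{thm-D} and \ref{thm-N}}\label{sec-proof}

\subsection{Preliminaries}\label{sec-prel}
Throughout, $\tau$ is large. Positive constants $C,c$ do not depend on $\tau$ or on the functions being estimated. We write $a\lesssim b$ for $a\leq C\tau^Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. If $K_1\subset\Int K_2$ are obstacles, interior elliptic estimates give, for solutions of $(-\Delta+\tau^2)u=0$ in $\Int K_2$,
\begin{equation}\label{interior}
\norm{u}_{K_1}+\sum_j\norm{\partial_ju}_{K_1}\lesssim\sup_{K_2}|u|,\qquad\sup_{K_1}|u|\lesssim\norm{u}_{K_2}.
\end{equation}

It suffices to prove Theorem \ref{thm-D} when $\Gamma$ is real analytic. Indeed, let $s>1$. Approximating $h$ in $C^2$ by polynomials yields an analytic obstacle $K'$ satisfying \eqref{support} and $s^{-1}K'\subset K\subset sK'$. By Proposition \ref{pr-count}, $N_{K'}(\sigma/s)\leq N_K(\sigma)\leq N_{K'}(s\sigma)$. The theorem for $K'$ then shows that the upper and lower limits of $N_K(\sigma)/\sigma^{d-1}$ have ratio at most $s^{2(d-1)}$.

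Until the end of Section \ref{sec-D} we therefore assume that $\Gamma$ is analytic and that (H) holds with $B=\{|x|<R\}$. We drop the index $K$ from $\cH$, $\bE$ and $A$. The dot product on $\C^d$ is bilinear. Let
$$
Z:=\{z\in\C^d:\ z\cdot z=R^2\},
$$
and let $\cP_k$ be the space of restrictions to $Z$ of polynomials of degree at most $k$. A holomorphic function on $Z$ is determined by its values on $Z\cap\R^d=\partial B$. On $\partial B$, the space $\cP_k$ is spanned by the spherical harmonics of degree at most $k$.

Fix $\kappa>0$ and put $k:=\lfloor\kappa\tau\rfloor$. Constants may depend on $\kappa$ unless we say otherwise. To $q\in\cP_k$ we associate the element $v\in\cH$ defined by
\begin{equation}\label{defv}
\cE(v,w)=\int_{\partial B}q\bar w\,dS,\qquad w\in\cH.
\end{equation}
These elements form a subspace $\cV_k$. For $v\in\cV_k$ we introduce the entire function
$$
u_v(z):=EJ\bE^*v(z)=\int_{\partial B}T_\tau(z-x)q(x)\,dS(x),\qquad z\in\C^d,
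$$
so that $Av=\epsilon\gamma\tilde u_v$.

By the Funk--Hecke formula, $q\mapsto u_v|_{\partial B}$ multiplies spherical harmonics of degree $j$ by $(-1)^jR^{d-1}\mu_j^2$, where
$$
\mu_j=(2\pi)^{d/2}(\tau R)^{1-d/2}I_{j+d/2-1}(\tau R).
$$
The first term of the Bessel series and Stirling's formula give $\mu_j\geq e^{-C\tau}$ for $j\leq\kappa\tau$. Hence $v\mapsto u_v|_Z$ is an isomorphism from $\cV_k$ onto $\cP_k$, and
\begin{equation}\label{crude}
\norm{u_v}_{L^2(\partial B)}\geq e^{-C\tau}\norm{q}_{L^2(\partial B)},\qquad|u_v(z)|\leq Ce^{\tau(|z|+R)}\norm{q}_{L^2(\partial B)}.
\end{equation}

Define two densities $f_\pm$ on $\Gamma$ by
$$
(-\Delta+\tau^2)v=f_+\delta_\Gamma,\qquad(-\Delta+\tau^2)\tilde u_v=f_-\delta_\Gamma .
$$
Then
\begin{equation}\label{layers}
u_v=T_\tau*(f_+\delta_\Gamma)\ \text{ in }\R^d,\qquad u_v=G_\tau*(f_-\delta_\Gamma)\ \text{ in }\Int K.
\end{equation}
Together with \eqref{crude}, this implies
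\begin{equation}\label{lowerf}
\norm{q}_{L^2(\partial B)}\leq e^{C\tau}\norm{f_\pm}_\infty .
\end{equation}

\begin{lemma}\label{lem-dens}
There is $\Lambda>0$ such that, for large $\tau$ and all $v\in\cV_k$, both $f=f_+$ and $f=f_-$ satisfy
\begin{equation}\label{lip}
|f(x)-f(y)|\leq\Lambda\tau|x-y|\,\norm{f}_\infty,\qquad x,y\in\Gamma.
\end{equation}
Moreover $\norm{v}\approx\norm{f_+}_\infty$ and $\norm{Av}\approx\norm{f_-}_\infty$.
\end{lemma}

\begin{proof}
Let $w_+\in H^1_0(\Int K)$ solve $(-\Delta+\tau^2)w_+=-q\delta_{\partial B}$. Green's formula and \eqref{defv} give $f_+=\partial_\nu w_+$. The jump relation gives $f_-=\partial_\nu w_-$, where $w_-:=u_v-\tilde u_v$ outside $K$.

Each $w_\pm$ vanishes on $\Gamma$ and solves the homogeneous equation in a fixed one-sided collar of $\Gamma$. Its $H^1$ norm there is at most $e^{C\tau}\norm{q}_{L^2(\partial B)}$, by the energy estimate for $w_+$ and by \eqref{crude} for $w_-$. In view of \eqref{lowerf}, Theorem \ref{thm-bern} yields \eqref{lip}.

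Next, $\cE(v,w)=\int_\Gamma f_+\bar w\,dS$ for every $w\in H^1(\R^d)$. The choice $w=v$ gives $\norm{v}\leq C\norm{f_+}_\infty$. Now take $w(x)=(1-2\Lambda\tau|x-y|)_+$, where $|f_+|$ is maximal at $y$. By \eqref{lip}, this gives $\norm{f_+}_\infty\lesssim\norm{v}$. The same argument applies to $\tilde u_v$ and $f_-$.
\end{proof}

\subsection{The complex distance}\label{sec-dist}
For $z\in\C^d$ and $x\in\R^d$, let $r(z,x)$ be a square root of $(z-x)\cdot(z-x)$ with nonnegative real part. The function $\re r$ is continuous. If $z=a+ib$ with $a,b$ real, then $\re r(z,\cdot)$ vanishes exactly on the disc $\{x:\ b\cdot(x-a)=0,\ |x-a|\leq|b|\}$.

Let $\cU$ be the set of $z$ for which this disc lies in $\Int K$. It is open and contains $\Int K$. It is connected, since $b$ can be shrunk to $0$ within $\cU$. Set
$$
k_+(z,x):=T_\tau(z-x),\qquad k_-(z,x):=r^{2-d}e^{-\tau r}\pi_d(\tau r),\qquad r=r(z,x).
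$$
Analytic continuation of \eqref{layers} gives
\begin{equation}\label{repr}
u_v(z)=\int_\Gamma k_\pm(z,x)f_\pm(x)\,dS(x),
\end{equation}
for $z\in\C^d$ with the upper sign and for $z\in\cU$ with the lower sign. Since $k_+=|\mathbb S^{d-2}|\int_{-1}^1e^{\tau r\xi}(1-\xi^2)^{(d-3)/2}d\xi$, we have
\begin{equation}\label{kbound}
|k_\pm(z,x)|\lesssim e^{\pm\tau\re r(z,x)},\qquad x\in\Gamma,
\end{equation}
locally uniformly for $z$ in these respective sets. The natural weights are therefore
$$
\Phi_\pm(z):=\max_{x\in\Gamma}\big(\pm\re r(z,x)\big).
$$

For $y\in\Gamma$ and a real vector $\eta\perp\nu(y)$, put $\je:=(1+|\eta|^2)^{1/2}$ and $\zeta:=\je\nu(y)+i\eta$. Note that $\zeta\cdot\zeta=1$. The next lemma is where (H) enters.

\begin{lemma}\label{lem-geo}
The complex line $y+\C\zeta$ meets $Z$ at two points $z_\pm=y-t_\pm\zeta$, depending smoothly on $(y,\eta)$, such that:
\begin{enumerate}[i)]
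\item $\re t_\pm>0$, so that $r(z_\pm,y)=t_\pm$, and $z_-\in\cU$;
\item the maximum defining $\Phi_\pm(z_\pm)$ is attained at $x=y$ and nowhere else.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=\nu(y)$ and $p:=(|y|^2-R^2)^{1/2}>0$.

\emph{Step 1: the real normal line.} By (H), the normal line meets $\partial B$ at two points $y-\rho_\pm\nu$, where
$$
0<\rho_-<\rho_j(y)<\rho_+\ \text{ for all }j,\qquad\rho_-\rho_+=p^2,\qquad\rho_-+\rho_+=2y\cdot\nu>2p.
$$
We claim that, for $y+w\in\Gamma$ with $w\neq0$,
\begin{equation}\label{balls}
|w|^2+2\rho_-\,\nu\cdot w>0>|w|^2+2\rho_+\,\nu\cdot w .
\end{equation}

Let $x_0\in\partial B$ and consider $|x-x_0|^2$ on $\Gamma$. At a critical point $y'$ we have $x_0=y'-\rho_\pm(y')\nu(y')$ for one of the two signs, and the Hessian has eigenvalues $2(1-\rho_\pm(y')/\rho_j(y'))$. So every critical point is a nondegenerate local minimum or maximum. As $\Gamma$ is a sphere of even dimension, each one contributes $1$ to the Euler characteristic $2$. There are thus exactly two critical points, the global minimum and the global maximum. Taking $x_0=y-\rho_\pm\nu$ proves \eqref{balls}. Since $y-\rho_-\nu\in\Int K$, the first inequality in \eqref{balls} holds whenever $y+w\notin\Int K$ and $w\neq0$.

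\emph{Step 2: the roots.} The point $y-t\zeta$ lies in $Z$ if and only if
\begin{equation}\label{roots}
t+p^2/t=2y\cdot\zeta .
\end{equation}
We have $\re(y\cdot\zeta)=\je\,y\cdot\nu>p$, so no root has modulus $p$. The roots have product $p^2$, and we label them so that $|t_+|>p>|t_-|$. They are distinct, hence smooth in $(y,\eta)$.

Taking moduli in \eqref{roots} gives $|t_+|+p^2/|t_+|\geq\rho_++p^2/\rho_+$, whence $|t_+|\geq\rho_+$. Taking real parts then gives
\begin{equation}\label{tbounds}
\re t_+=\frac{\je(\rho_++p^2/\rho_+)}{1+p^2/|t_+|^2}\geq\je\rho_+,\qquad\re\frac1{t_-}=\frac{\re t_+}{p^2}\geq\frac{\je}{\rho_-}.
\end{equation}

\emph{Step 3: comparison with tangent balls.} Let $t=\alpha+i\beta$ with $\alpha>0$, let $z=y-t\zeta$, and let $r=r(z,y+w)$. Then $r^2=t^2+2t\,\zeta\cdot w+|w|^2$. The quantity
$$
F:=\re(r^2)-\alpha^2+\frac{(\im(r^2))^2}{4\alpha^2}=\big((\re r)^2-\alpha^2\big)\Big(1+\frac{(\im r)^2}{\alpha^2}\Big)
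$$
has the sign of $\re r-\alpha$. Inserting the value of $r^2$, we find
$$
F=|w|^2+\frac{2\je|t|^2}{\alpha}\,\nu\cdot w+\Big(\eta\cdot w+\frac{\beta\je}{\alpha}\,\nu\cdot w\Big)^2 .
$$
The last term lies between $0$ and $(|\eta|^2+\beta^2\je^2/\alpha^2)|w|^2$. Therefore
$$
|w|^2+\frac{2\je}{\re(1/t)}\,\nu\cdot w\ \leq\ F\ \leq\ \frac{\je^2|t|^2}{\alpha^2}\Big(|w|^2+\frac{2\alpha}{\je}\,\nu\cdot w\Big).
$$

Let $w\neq0$. If $t=t_-$ and $y+w\notin\Int K$, the left side is positive by \eqref{balls} and \eqref{tbounds}. Hence $\re r>\re t_->0$, which also shows that $z_-\in\cU$. If $t=t_+$ and $y+w\in\Gamma$, the right side is negative for the same reasons. Hence $\re r<\re t_+$.
\end{proof}

\subsection{Two weighted norms}
We now show that the densities can be recovered from the values of \eqref{repr} on $Z$ with only a polynomial loss.

\begin{lemma}\label{lem-packet}
Given $\Lambda$, there is $L>0$ such that, for either sign, for large $\tau$, and for every $f$ satisfying \eqref{lip},
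$$
\norm{f}_\infty\lesssim\max_{y\in\Gamma,\ |\eta|\leq L}\ e^{-\tau\Phi_\pm(z_\pm)}\Big|\int_\Gamma k_\pm(z_\pm,x)f(x)\,dS(x)\Big|,\qquad z_\pm=z_\pm(y,\eta).
$$
\end{lemma}

\begin{proof}
Normalize $f$ and choose $y$ so that $f(y)=\norm{f}_\infty=1$. Identify $\nu(y)^\perp$ with $\R^{d-1}$. Fix a smooth radial function $\chi$, supported in the unit ball, with $\chi(0)=1$. Set
$$
\check\chi(X):=(2\pi)^{1-d}\int e^{i\eta\cdot X}\chi(\eta)\,d\eta,\qquad L:=2\Lambda\int|X|\,|\check\chi(X)|\,dX .
$$
By compactness, all the estimates below are uniform in $y\in\Gamma$ and $|\eta|\leq L$.

By \eqref{green} and \eqref{stone}, for $\re r>0$ we can write $k_\pm=c_\pm\tau^{m_\pm}e^{\pm\tau r}b_\pm(r,\tau)$. Here $c_\pm\neq0$ and $m_\pm$ depend only on $d$, while $b_\pm$ is holomorphic in $r$ and tends locally uniformly to $r^{(1-d)/2}$ as $\tau\to\infty$. In particular $|k_\pm(z_\pm,y)|\approx e^{\tau\Phi_\pm(z_\pm)}$, by Lemma \ref{lem-geo}. So it is enough to prove $|\int_\Gamma\Theta f\,dS|\geq1/4$ for the kernel
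$$
\Theta(x):=\Big(\frac\tau{2\pi}\Big)^{d-1}\int\chi\Big(\frac\eta L\Big)\,\frac{k_\pm(z_\pm(y,\eta),x)}{k_\pm(z_\pm(y,\eta),y)}\,d\eta .
$$

Let $\delta>0$ be small and fixed. For $|x-y|\geq\delta$, Lemma \ref{lem-geo} ii) and \eqref{kbound} show that $\Theta(x)=O(e^{-c\tau})$.

For $|x-y|<\delta$, use the tangential projection $w'$ of $x-y$ as a coordinate on $\Gamma$. The quotient under the integral equals $e^{\tau\psi}b_\pm(r,\tau)/b_\pm(t_\pm,\tau)$, where
$$
\psi:=\pm\big(r(z_\pm,x)-t_\pm\big)=\pm i\eta\cdot w'+O(|w'|^2),\qquad\re\psi\leq0 .
$$
The expansion may be differentiated in $\eta$, and the amplitude has bounded $\eta$-derivatives of each order. For small $\delta$ we thus have $|\nabla_\eta\psi|\geq|w'|/2$, and all $\eta$-derivatives of $\psi$ are $O(|w'|)$. Integrating by parts $d+1$ times with the operator $\tau^{-1}|\nabla_\eta\psi|^{-2}\,\overline{\nabla_\eta\psi}\cdot\nabla_\eta$, we obtain
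$$
|\Theta(x)|\leq C\tau^{d-1}(1+\tau|w'|)^{-d-1}.
$$

At $w'=X/\tau$, the function $\tau^{1-d}\Theta$ tends to $L^{d-1}\check\chi(LX)$, locally uniformly in $X$. By dominated convergence,
$$
\int_\Gamma\Theta\,dS\to1,\qquad\Lambda\tau\int_\Gamma|x-y|\,|\Theta(x)|\,dS\to\frac\Lambda L\int|X|\,|\check\chi(X)|\,dX=\frac12 .
$$
With \eqref{lip}, this gives $|\int_\Gamma\Theta f\,dS-1|\leq\frac12+o(1)$.
\end{proof}

\begin{proposition}\label{pr-norms}
For each $\kappa>0$ there are a compact set $\Omega\subset Z$ with nonempty interior in $Z$, and continuous real functions $\Psi_\pm$ on $\Omega$, all independent of $\tau$, such that
$$
\norm{v}\approx\max_\Omega|u_v|e^{-\tau\Psi_+},\qquad\norm{Av}\approx\max_\Omega|u_v|e^{-\tau\Psi_-},\qquad v\in\cV_{\lfloor\kappa\tau\rfloor}.
$$
\end{proposition}

\begin{proof}
Take $\Lambda$ from Lemma \ref{lem-dens} and $L$ from Lemma \ref{lem-packet}. The sets $\Omega_\pm:=\{z_\pm(y,\eta):\ y\in\Gamma,\ |\eta|\leq L\}$ are compact, and $\Omega_-\subset\cU$. Let $\Omega$ be the intersection of $Z$ with a large closed ball containing both of them in its interior.

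By \eqref{crude} and \eqref{lowerf}, there is $C_1$ such that $|u_v|\leq e^{C_1\tau}\norm{f_-}_\infty$ on $\Omega$. Choose a continuous $\chi_0$ with values in $[0,1]$, compactly supported in $\cU$ and equal to $1$ on $\Omega_-$. Put
$$
\Psi_+:=\Phi_+,\qquad\Psi_-:=\chi_0\Phi_-+(1-\chi_0)C_1 .
$$
From \eqref{repr}, \eqref{kbound} and the choice of $C_1$, we get $|u_v|\lesssim e^{\tau\Psi_\pm}\norm{f_\pm}_\infty$ on $\Omega$. Since $\Psi_\pm=\Phi_\pm$ on $\Omega_\pm$, Lemma \ref{lem-packet} gives $\norm{f_\pm}_\infty\lesssim\max_\Omega|u_v|e^{-\tau\Psi_\pm}$. We conclude with Lemma \ref{lem-dens}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-D}}\label{sec-D}
We use the following case of \cite[Theorem A (i)]{BB}. It corresponds to the line bundle $\mathcal O(1)$ on the smooth projective quadric $\overline Z$, whose $k$-th power has $\cP_k$ as its space of sections.

\begin{theorem}[Berman--Boucksom]\label{thm-BB}
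Let $\Omega\subset Z$ be compact and non-pluripolar. For a continuous real function $\phi$ on $\Omega$, let $\mathcal B_k(\phi):=\{u\in\cP_k:\ |u|\leq e^{k\phi}\text{ on }\Omega\}$. Then, for any two such functions $\phi_1,\phi_2$, the sequence
$$
k^{-d}\log\frac{\operatorname{vol}\mathcal B_k(\phi_1)}{\operatorname{vol}\mathcal B_k(\phi_2)}
$$
has a finite limit. Here $\operatorname{vol}$ is any Lebesgue measure on $\cP_k$.
\end{theorem}

\emph{Step 1: counting on $\cV_k$.} Let $\lambda_1\geq\lambda_2\geq\dots$ be the singular values of $A|_{\cV_k}:\cV_k\to\cH$, where $k=\lfloor\kappa\tau\rfloor$. There are $\dim\cP_k=O(\tau^{d-1})$ of them. For $\theta\in\R$ put
$$
m_\kappa(\tau,\theta):=\#\{j:\ \lambda_j\geq e^{\tau\theta}\},\qquad M_\tau(\theta):=\tau^{-d}\sum_j(\log\lambda_j-\tau\theta)_+ .
$$

Compare the norms $\norm{v}$ and $(\norm{v}^2+e^{-2\tau\theta}\norm{Av}^2)^{1/2}$ on $\cV_k$. The ratio of the volumes of their unit balls is $\prod_j(1+e^{-2\tau\theta}\lambda_j^2)$. By Proposition \ref{pr-norms}, and because $\tau=k/\kappa+O(1)$, these norms agree up to factors $C\tau^C$ with the norms whose unit balls are $\mathcal B_k(\phi_1)$ and $\mathcal B_k(\phi_2)$, where
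$$
\phi_1:=\Psi_+/\kappa,\qquad\phi_2:=\min(\Psi_+,\Psi_-+\theta)/\kappa .
$$
Consequently
$$
2\tau^dM_\tau(\theta)=\log\frac{\operatorname{vol}\mathcal B_k(\phi_1)}{\operatorname{vol}\mathcal B_k(\phi_2)}+O(\tau^{d-1}\log\tau).
$$

By Theorem \ref{thm-BB}, the convex functions $M_\tau$ converge pointwise to a finite convex function. Their left derivatives, which equal $-\tau^{1-d}m_\kappa(\tau,\theta)$, then converge wherever the limit is differentiable. Hence
\begin{equation}\label{mlimit}
\lim_{\tau\to\infty}\tau^{1-d}m_\kappa(\tau,\theta)\ \text{ exists and is finite for all but countably many }\theta.
\end{equation}

\emph{Step 2: removing the truncation.} Let $n:=n_++n_-$, so that $n(K,\tau)$ counts the singular values of $A$ in $[1,+\infty)$. Fix $s>1$ and put $K':=s^{-1}K$. Let $\Pi:\cH\to\cH_{K'}$ be restriction to $K'$ followed by extension of least energy. Then $\bE_{K'}=\Pi\bE$, and so
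$$
A_{K'}=\Pi A\Pi^*,\qquad\norm{\Pi}\leq e^{-c_s\tau},\qquad\norm{A}\leq e^{C\tau},
$$
where $c_s>0$ is provided by Lemma \ref{lem-growth}. Let $P_k$ be the orthogonal projection of $\cH$ onto $\cV_k$. We claim that
\begin{equation}\label{schwarz}
\norm{\Pi(1-P_k)}\leq e^{C\tau-ck},
\end{equation}
with $C$ and $c$ independent of $k$.

Let $w\in\cV_k^\perp$. By \eqref{defv}, its spherical harmonic components of degree $j\leq k$ vanish on $\partial B$. In $B$ such a component has radial profile $|x|^{1-d/2}I_{j+d/2-1}(\tau|x|)$, which is positive at $|x|=R$. So these components vanish in all of $B$. The lowest Taylor term of $w$ at $0$ is harmonic, hence $w=O(|x|^{k+1})$.

Next, $w=G_\tau*(-\Delta+\tau^2)w$ is a potential with source on $\Gamma$. It therefore extends holomorphically from $\Int K$ to $\cU$, with $|w|\leq e^{C\tau}\norm{w}$ on each compact subset. There is a fixed simply connected neighbourhood of $[0,1]$ in $\C$ which $\xi\mapsto\xi x$ sends into a fixed compact subset of $\cU$, for all $x\in s^{-1/2}K$. The Schwarz lemma applied to $\xi\mapsto w(\xi x)$ gives $|w(x)|\leq e^{C\tau-ck}\norm{w}$ for these $x$. With \eqref{interior}, this proves \eqref{schwarz}.

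Now choose $\kappa$ so large that $\norm{A_{K'}-\Pi AP_k\Pi^*}\leq1/2$ for large $\tau$. The $j$-th singular value of $A_{K'}$ is then at most $e^{-2c_s\tau}\lambda_j+1/2$, with $\lambda_j:=0$ for $j>\dim\cV_k$. On the other hand, $\lambda_j$ is at most the $j$-th singular value of $A$. For $\theta\in(0,c_s)$ and large $\tau$, it follows that
$$
n(K,\tau/s)=n(K',\tau)\leq m_\kappa(\tau,\theta)\leq n(K,\tau).
$$
Choosing $\theta$ as in \eqref{mlimit}, we get
$$
s^{1-d}\limsup_{\tau\to\infty}\frac{n(K,\tau)}{\tau^{d-1}}\leq\lim_{\tau\to\infty}\frac{m_\kappa(\tau,\theta)}{\tau^{d-1}}\leq\liminf_{\tau\to\infty}\frac{n(K,\tau)}{\tau^{d-1}} .
$$
As $s>1$ is arbitrary, $\tau^{1-d}n(K,\tau)$ has a finite limit, which we call $2c(K)$.

\emph{Step 3: separating the signs.} By Proposition \ref{pr-count} ii) and iii), for every $s>1$ and large $\tau$,
$$
n(K,\tau/s)\leq2n_+(K,\tau)\leq n(K,s\tau).
$$
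Hence $\tau^{1-d}n_+(K,\tau)\to c(K)$. Finally $N_K=n_+(K,\cdot)$ by Proposition \ref{pr-count} i), and $c(K)>0$ by \eqref{LP}. \qed

\subsection{Proof of Theorem \ref{thm-N}}
Here $\Gamma$ is only assumed smooth. Let $\cH^{\rm N}$ be the space of $v\in H^1(\R^d\setminus\Gamma)$ which solve $(-\Delta+\tau^2)v=0$ off $\Gamma$ and have the same normal derivative on both sides of $\Gamma$. Its inner product is $\cE$, integrated over $\R^d\setminus\Gamma$. Each $H^1$ solution in $\Int K$ has a unique extension in $\cH^{\rm N}$. Let $\bE^{\rm N}g$ be the extension of $Eg$, and set
$$
A^{\rm N}:=-\epsilon\gamma\,\bE^{\rm N}J(\bE^{\rm N})^* .
$$

Let $v\in\cH^{\rm N}$ have jump $[v]=v_{\rm out}-v_{\rm in}$ across $\Gamma$. The distribution $\ell=(-\Delta+\tau^2)v$ is the double layer $\phi\mapsto\int_\Gamma[v]\,\partial_\nu\phi\,dS$. Green's formula gives $\langle\ell,\overline{Eg}\rangle=-\cE(v,\bE^{\rm N}g)$. By \eqref{stone},
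$$
G_{-\tau}*\ell=v+\epsilon\gamma\,EJ(\bE^{\rm N})^*v .
$$
The Neumann modes, extended by zero, are exactly the functions of this form that vanish in $\Int K$. They are therefore in linear bijection with $\ker(1-A^{\rm N})$.

Lemma \ref{lem-growth} also holds for the Neumann extensions. To see this, use the form
$$
\mathcal F(V,W):=\int\big(V\cdot\overline W+\tau^{-2}\operatorname{div}V\operatorname{div}\overline W\big)\,dx
$$
on $H(\operatorname{div},\R^d)$. The piecewise gradient $V$ of $v\in\cH^{\rm N}$ belongs to this space, and $\mathcal F(V,V)=\cE(v)$. By the divergence theorem, $V$ is $\mathcal F$-orthogonal to the fields that vanish in $K$ and to those that vanish outside $K$. The proof of Lemma \ref{lem-growth} then applies to these fields with $\mathcal F$ in place of $\cE$. Scaling and continuity in $\tau$ are as in Appendix \ref{app-count}. So the argument given there for i) shows that $N_K^{\rm Neu}(\tau)$ is the number of eigenvalues of $A^{\rm N}$ in $[1,+\infty)$.

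Bounded extension operators in $H^1$ and in $H(\operatorname{div})$ give
$$
\norm{\bE^{\rm N}g}\approx\norm{Eg}_{H^1(\Int K)}\approx\norm{\bE_Kg}.
$$
For $s>1$ and large $\tau$, the exponential gain in Lemma \ref{lem-growth} absorbs the powers of $\tau$, so that $\norm{\bE_{K/s}g}\leq\norm{\bE^{\rm N}g}\leq\norm{\bE_{sK}g}$. By Lemma \ref{lem-comp} and Proposition \ref{pr-count},
$$
N_K(\tau/s^2)\leq n_-(K,\tau/s)\leq N_K^{\rm Neu}(\tau)\leq n_-(K,s\tau)\leq N_K(s^2\tau).
$$
We apply Theorem \ref{thm-D} and let $s\downarrow1$. \qed

\appendix

\section{Proof of Proposition \ref{pr-count}}\label{app-count}
For a compact self-adjoint operator $X$, let $a_1(X)\geq a_2(X)\geq\dots$ be its positive eigenvalues, completed by zeros if there are finitely many.

\begin{lemma}\label{lem-comp}
Let $Q$ be bounded and self-adjoint on a Hilbert space $H$. Let $F_1,F_2$ be compact operators from $H$ to Hilbert spaces, with $\norm{F_1g}\leq\lambda\norm{F_2g}$ for all $g$. Then $a_j(F_1QF_1^*)\leq\lambda^2a_j(F_2QF_2^*)$ for all $j$.
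\end{lemma}

\begin{proof}
We can write $F_1=DF_2$ with $\norm{D}\leq\lambda$. Suppose that the quadratic form of $F_1QF_1^*$ is at least $a\norm{\cdot}^2$, with $a>0$, on a subspace $W$ of dimension $j$. Then $D^*$ is injective on $W$, and the form of $F_2QF_2^*$ is at least $a\lambda^{-2}\norm{\cdot}^2$ on $D^*W$. The min-max principle concludes.
\end{proof}

\begin{lemma}\label{lem-growth}
Let $K\subset K'$ be obstacles with $\operatorname{dist}(K,\partial K')\geq\delta>0$. For $\tau>0$, every $H^1$ solution $u$ of $(-\Delta+\tau^2)u=0$ in $\Int K'$ satisfies
\begin{equation}\label{gain}
\norm{u}_{K'}^2\geq\Big(1+\Big(\frac{\delta\tau}{1+\delta\tau}\Big)^2\Big)\norm{u}_K^2 .
\end{equation}
Moreover, for $s>1$ there is $c_s>0$ such that $\norm{u}_{sK}\geq e^{c_s\tau}\norm{u}_K$ for all $\tau\geq1$ and all $H^1$ solutions $u$ in $\Int(sK)$.
\end{lemma}

\begin{proof}
Let $v\in\cH_K$ and $v'\in\cH_{K'}$ be the two extensions. The function $v$ is $\cE$-orthogonal to all functions vanishing in $K$. In particular $\cE(v')=\cE(v)+\cE(v'-v)$. Likewise $v'$ is orthogonal to all functions vanishing outside $K'$. With $\chi:=(1-\operatorname{dist}(\cdot,K)/\delta)_+$, we obtain
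$$
\cE(v)=\cE(v,\chi v)=\cE(v-v',\chi v)\leq\Big(1+\frac1{\delta\tau}\Big)\cE(v-v')^{1/2}\cE(v)^{1/2},
$$
which proves \eqref{gain}. For the second statement, apply \eqref{gain} $\lfloor\tau\rfloor$ times to equally spaced dilates of $K$ between $K$ and $sK$. Consecutive boundaries are at distance at least $c/\tau$.
\end{proof}

\emph{Proof of ii).} By a change of variables, the quadratic form $\gamma\norm{\bE_Kg}^2$ depends on $(K,\tau)$ only through $\tau K$. It is nondecreasing in $K$, because $\tilde u$ minimizes the energy. Lemma \ref{lem-comp} with $Q=\pm\epsilon J$ gives both assertions.

\emph{Proof of i).} Extend a decaying mode $w$ by zero in $K$. Then $\ell:=(-\Delta+\tau^2)w$ belongs to $H^{-1}(\R^d)$ and is supported in $\Gamma$. The difference $w-G_{-\tau}*F$ has compact support, so $w=G_{-\tau}*\ell$. Thus modes correspond to those $\ell\in H^{-1}(\R^d)$, supported in $\Gamma$, for which $G_{-\tau}*\ell$ vanishes in $\Int K$.

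Put $v:=G_\tau*\ell\in\cH_K$. Then $\bE_K^*v(\omega)=\langle\ell,e^{\tau x\cdot\omega}\rangle$, and \eqref{stone} gives
$$
G_{-\tau}*\ell=v-\epsilon\gamma\,EJ\bE_K^*v .
$$
So the space of modes is isomorphic to $\ker(1-A_K(\tau))$.

Let $a_j(\tau):=a_j(A_K(\tau))$. The operator $Y:=\gamma\bE_K^*\bE_K$ on $L^2(\Sp)$ is norm continuous in $\tau$, and it is $O(\tau^{d-2})$ as $\tau\to0$. Since $a_j(\tau)=a_j(\epsilon Y^{1/2}JY^{1/2})$, each $a_j$ is continuous and tends to $0$ with $\tau$. By scaling, \eqref{gain} and Lemma \ref{lem-comp}, it is nondecreasing, and strictly increasing where it is positive. Hence $a_j$ takes the value $1$ exactly once in $(0,\sigma]$ if $a_j(\sigma)\geq1$, and never otherwise. Summing over $j$ gives i).

\emph{Proof of iii).} Choose Hermitian $m\times m$ matrices $e_1,\dots,e_d$ with $e_ie_j+e_je_i=2\delta_{ij}$. Let $U$ be multiplication by $\sum_j\omega_je_j$ on $L^2(\Sp;\C^m)$, and let $E$, $J$ and $\bE_K$ act componentwise. Then
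$$
U^*=U,\qquad UJU=-J,\qquad EUg=\tau^{-1}\sum_je_j\partial_jEg .
$$
By \eqref{interior} and Lemma \ref{lem-growth},
$$
\norm{\bE_KUg}\lesssim\norm{Eg}_{\sqrt s\,K}\leq e^{-c\tau}\norm{\bE_{sK}g}.
$$
So $\norm{\bE_KUg}\leq\norm{\bE_{sK}g}$ for large $\tau$. Apply Lemma \ref{lem-comp} with $F_1=\bE_KU$, $F_2=\bE_{sK}$ and $Q=\pm\epsilon\gamma J$. The operator $F_1QF_1^*$ is the direct sum of $m$ copies of $\mp A_K$, and $F_2QF_2^*$ is that of $m$ copies of $\pm A_{sK}$. Hence $m\,n_\mp(K,\tau)\leq m\,n_\pm(sK,\tau)$, and iii) follows from ii). \qed

\section{A Bernstein inequality}\label{app-bern}
Let $\Gamma$ be the real analytic boundary of an obstacle. Let $\mathcal O$ be a thin collar of $\Gamma$, lying either inside or outside it.

\begin{theorem}\label{thm-bern}
For every $M>0$ there is $\Lambda>0$ with the following property. Let $\tau\geq1$, and let $w\in H^1(\mathcal O)$ solve $(-\Delta+\tau^2)w=0$ with $w=0$ on $\Gamma$. If $f:=\partial_\nu w$ satisfies $\norm{w}_{H^1(\mathcal O)}\leq e^{M\tau}\norm{f}_\infty$, then
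$$
|f(x)-f(y)|\leq\Lambda\tau|x-y|\,\norm{f}_\infty,\qquad x,y\in\Gamma .
$$
\end{theorem}

\begin{proof}
Let $\mathcal X$ be the Hilbert space of harmonic functions $W\in H^1(\mathcal O\times(-1,1))$ that vanish on $\Gamma\times(-1,1)$. A harmonic function vanishing on an analytic piece of the boundary is analytic up to that piece \cite{MN}. So $\partial_\nu W(\cdot,0)$ is analytic on $\Gamma$ for each $W\in\mathcal X$.

Let $(\Gamma_j)$ be a basis of tubular neighbourhoods of $\Gamma$ in its complexification. Let $\mathcal X_j$ be the set of $W$ for which $\partial_\nu W(\cdot,0)$ extends holomorphically to $\Gamma_j$ with modulus at most $j$. These sets are convex, balanced and cover $\mathcal X$. They are closed by elliptic estimates and Montel's theorem. By Baire's theorem, one of them contains a ball centred at $0$.

We may assume $\norm{f}_\infty=1$. The function $W(x,x_0):=w(x)\cos(\tau x_0)$ belongs to $\mathcal X$ and has norm at most $C\tau e^{M\tau}$. Hence $f$ extends holomorphically to a complex neighbourhood of $\Gamma$ independent of $\tau$, where $|f|\leq e^{M'\tau}$ for some $M'$ depending only on $M$ and $\mathcal O$.

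Cover $\Gamma$ by finitely many analytic charts, and restrict $f$ to a complexified coordinate line through a point of $\Gamma$. This gives a function $F$, holomorphic in a disc $|\xi|<\delta$ of fixed radius. It is bounded by $e^{M'\tau}$ in the disc and by $1$ on the real diameter. The two-constants theorem \cite[Chapter III]{Ne}, applied in each half-disc, gives
$$
\log|F(\xi)|\leq M'\tau\,\varpi(\xi),
$$
where $\varpi$ is the harmonic measure of the semicircle. Since $\varpi(\xi)\leq C|\xi|$ for $|\xi|\leq\delta/2$, the function $F$ is bounded on the circle $|\xi|=\delta/(2\tau)$, uniformly in $\tau$. Cauchy's inequality yields $|F'(0)|\leq C\tau$. Thus $|\nabla_\Gamma f|\leq C\tau$ on $\Gamma$, which proves the theorem.
\end{proof}

\end{document}
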